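\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Self-duality of Hopf algebras of lattice congruences]
{Self-duality of the Baxter Hopf algebra \\ and of the Hopf algebras of lattice congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Perm}{\mathfrak{S}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\Baxter}{\mathbf{Baxter}}
\newcommand{\PBT}{\mathbf{PBT}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\DSym}[1]{\mathbf{DSym}^{(#1)}}
\newcommand{\F}{\mathbf{F}}
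\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}_{\equiv}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Std}{\operatorname{std}}
\newcommand{\Over}{\,\diagup\,}
\newcommand{\leqL}{\leq_{\mathrm{L}}}
\newcommand{\ltL}{<_{\mathrm{L}}}
\newcommand{\leqR}{\leq_{\mathrm{R}}}
\newcommand{\RDelta}{\tilde{\Delta}}

\begin{document}

\begin{abstract}
    Giraudo proved that the Hopf algebra on pairs of twin binary trees is
    self-dual, by a rigidity argument that yields no formula. We give an
    explicit isomorphism with its dual, defined over the integers and
    unitriangular in suitable bases. We then find all the self-dual Hopf
    algebras among those that Reading attaches to lattice congruences of
    the permutohedron. Leaving aside the polynomial algebra, and over any
    nonzero commutative ring, such an algebra is self-dual if and only if
    it is cofree, if and only if the congruence preserves the first or the
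    last letter, if and only if its Hilbert series is not rational. For
    congruences that need not be lattice congruences, we show that a
    strictly weaker acyclicity condition is sufficient.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

Many combinatorial Hopf algebras are obtained by summing permutations over
the classes of a congruence, inside the Malvenuto-Reutenauer Hopf
algebra~$\FQSym$~\cite{MR95,DHT02}. The sylvester congruence gives the
Loday-Ronco algebra~$\PBT$~\cite{LR98,HNT05}, and the recoil congruences
give the algebra~$\Sym$ of noncommutative symmetric functions and its
extensions~$\DSym{k}$~\cite{NRT11}. Reading~\cite{Rea05} built an infinite
family of such algebras from lattice congruences of the permutohedron. They
do not all behave alike with respect to duality: the inversion of
permutations identifies~$\FQSym$ and~$\PBT$ with their duals, whereas~$\Sym$
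is not self-dual.
\smallskip

The Hopf algebra~$\Baxter$ belongs to Reading's family. It was described on
diagonal rectangulations by Law and Reading~\cite{LR12}, and on pairs of twin
binary trees by Giraudo~\cite{Gir12}. Giraudo showed that in characteristic
zero it is free, cofree, and self-dual, and that the same holds for every
congruence that \emph{preserves the last letter}. His proof applies
Foissy's rigidity theorem for bidendriform bialgebras~\cite{Foi07}, which is
in fact valid over any field. This leaves two questions. First, the proof
gives no formula for an isomorphism, and Giraudo observed that the map
induced by the inversion of permutations is not injective on~$\Baxter$.
Second, it does not tell whether the condition on the last letter is needed.
\smallskip

The general structure theory does not answer these questions. Foissy proved
that a free and cofree Hopf algebra is self-dual in characteristic different
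from~$2$, through an inductive choice of complements, and described the
possible Hilbert series in characteristic zero~\cite{Foi12}. Freeness passes
to Hopf subalgebras, as Yu and Zhou recently showed in great
generality~\cite{YZ26}, but cofreeness does not. Explicit pairings that count
pictures are known on double posets~\cite{MR11} and on plane
posets~\cite{Foi13a,Foi13b}. To our knowledge, they have not been studied
on~$\Baxter$.
\smallskip

We answer the first question with a formula. Let~$\sigma$ be the twisted
Baxter permutation of a pair~$J$ of twin binary trees. Then
\begin{equation}
    \E_J \longmapsto
    \sum_{\substack{\pi \text{ has no inversion} \\ \text{in common with } \sigma}}
    \PP^\star_{\mathsf{P}(\pi)}
\end{equation}
is a Hopf isomorphism from~$\Baxter$ onto its dual, over~$\Z$
(Theorem~\ref{thm:Baxter}). Here~$\E_J$ is Giraudo's elementary basis
and~$\mathsf{P}(\pi)$ is the pair of trees of~$\pi$. The underlying pairing
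is one of Foissy's pairings on plane posets; what we prove is that its
restriction is unimodular.
\smallskip

We answer the second question for the whole of Reading's family
(Theorem~\ref{thm:Classification}). Apart from the polynomial algebra, a
member of this family is self-dual if and only if its congruence preserves
the last letter or the first one, and the answer is the same over all nonzero
commutative rings. Outside this family, the condition is not necessary. We
replace it by a condition that we call \emph{acyclicity}
(Theorem~\ref{thm:Cofree}), and show that this is strictly weaker
(Proposition~\ref{prop:Example}). Acyclicity is necessary for lattice
congruences. We do not know whether it is necessary for the other ones.
\smallskip

Section~\ref{sec:Prelim} fixes the notations and recalls the construction of
Hopf algebras from congruences. Section~\ref{sec:Acyclic} introduces acyclic
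congruences, those for which the \emph{left} weak order induces an order on
the classes, and proves that they give cofree Hopf algebras. In
Section~\ref{sec:Pairing}, the same order makes the picture pairing
triangular. This gives a closed formula for~$\Baxter$ and for all acyclic
lattice congruences that are stable under complementation. For the others, we
compose the pairing with a canonical, recursively defined automorphism.
Finally, Section~\ref{sec:Classification} proves the converse: a lattice
congruence that preserves neither end has a rational Hilbert series, and this
forbids cofreeness.

\section{Preliminaries} \label{sec:Prelim}

\subsection{Words and permutations, definitions and notations}
All our words are made of pairwise distinct positive integers. We write~$|u|$
for the length of~$u$, $u^\sim$ for its mirror image, and~$u_{|I}$ for the
subword formed by its letters that belong to~$I$. We set
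\begin{equation}
    \Inv(u) := \{(i, j) : i < j \text{ and } u_i > u_j\}.
\end{equation}
Thus inversions are pairs of \emph{positions}. The position~$i$ is a
\emph{descent} if $(i, i + 1) \in \Inv(u)$. The permutation of size~$|u|$
with the same inversions as~$u$ is denoted by~$\Std(u)$. The
\emph{complement} of~$\sigma \in \Perm_n$ is the permutation~$\bar\sigma$
defined by $\bar\sigma_i := n + 1 - \sigma_i$; its inversions are the pairs
$i < j$ that are not inversions of~$\sigma$. The permutation
$\sigma \Over \nu$ is~$\sigma$ followed by~$\nu$ shifted by~$|\sigma|$.
\medskip

The \emph{left} and \emph{right weak orders} on~$\Perm_n$ are defined by
\begin{equation}
    \sigma \leqL \nu \iff \Inv(\sigma) \subseteq \Inv(\nu),
    \qquad
    \sigma \leqR \nu \iff \sigma^{-1} \leqL \nu^{-1}.
\end{equation}
A \emph{left cover} exchanges two letters~$a$ and~$a + 1$ that appear in this
order. A \emph{right cover} turns $x\,ad\,y$ into $x\,da\,y$, where $a < d$
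are letters and~$x$, $y$ are words. The lattice $(\Perm_n, \leqR)$ is the
\emph{permutohedron}.

\subsection{Hopf algebras and Hopf pairings}
Hopf algebras are graded and connected, with components that are free of
finite rank over the ground ring. Morphisms are graded, $H^+$ is the
augmentation ideal, $\RDelta$ is the reduced coproduct, and~$H^\star$ is the
graded dual. We call~$H$ \emph{cofree} if~$H^\star$ is a free algebra on
homogeneous generators, and \emph{self-dual} if $H \simeq H^\star$. A bilinear
form on $H \times H'$ is a \emph{Hopf pairing} if
$x \mapsto \langle x, \cdot \rangle$ is a Hopf morphism from~$H$
to~$H'^\star$, and it is \emph{perfect} if this morphism is bijective. These
properties are preserved under base change. Unless otherwise stated, the
ground ring is~$\Z$.

\subsection{\texorpdfstring{The Hopf algebra $\FQSym$}{The Hopf algebra FQSym}}
This algebra has a basis~$\{\F_\sigma\}$ indexed by permutations. The product
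$\F_\sigma \F_\nu$ is the sum of the~$\F_\pi$ over the shuffles~$\pi$
of~$\sigma$ with~$\nu$ shifted by~$|\sigma|$, and
$\Delta(\F_\pi) = \sum_{\pi = uv} \F_{\Std(u)} \otimes \F_{\Std(v)}$. Hence,
in the dual basis,
\begin{equation} \label{eq:DualProduct}
    \F^\star_\sigma \F^\star_\nu =
    \sum_{\substack{\pi = uv \\ \Std(u) = \sigma, \; \Std(v) = \nu}} \F^\star_\pi.
\end{equation}
The \emph{elementary basis} $\E^\sigma := \sum_{\sigma \leqR \pi} \F_\pi$
satisfies $\E^\sigma \E^\nu = \E^{\sigma \Over \nu}$, so that~$\FQSym$ is a
free algebra. We shall use the two involutions
\begin{equation}
    \kappa(\F_\sigma) := \F_{\bar\sigma}
    \qquad \text{and} \qquad
    \varrho(\F_\sigma) := \F_{\sigma^\sim}.
\end{equation}
The first reverses the product and preserves the coproduct. The second
preserves the product and reverses the coproduct.
\medskip

The next lemma is the graded case of~\cite[Theorem~A]{YZ26}, where it has a
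short classical proof.

\begin{Lemma} \label{lem:Free}
    Over a field~$\K$, every graded Hopf subalgebra~$A$ of
    $B := \K \otimes \FQSym$ is a free algebra on homogeneous generators.
\end{Lemma}
\begin{proof}
    A graded connected Hopf algebra is a free module over any graded Hopf
    subalgebra~\cite[Theorem~4.4]{MM65}. Since~$B$ is a free algebra, $B^+$
    is a free $B$-module. So $0 \to B^+ \to B \to \K \to 0$ is a resolution
    by free $A$-modules. By Schanuel's lemma, the graded $A$-module~$A^+$ is
    projective, hence free, and any homogeneous basis of this module
    generates~$A$ freely.
\end{proof}

\subsection{Hopf congruences}

\begin{Definition}
    A \emph{Hopf congruence} is an equivalence relation~$\equiv$ on words
    such that
    \begin{enumerate}[label = \textup{(H\arabic*)}]
        \item \label{H1} $u \equiv v$ if and only if~$u$ and~$v$ have the
        same letters and $\Std(u) \equiv \Std(v)$;
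        \item \label{H2} $u \equiv v$ implies $u_{|I} \equiv v_{|I}$ for
        every interval~$I$;
        \item \label{H3} $u \equiv u'$ and $v \equiv v'$ imply
        $uv \equiv u'v'$, whenever~$u$ and~$v$ share no letter.
    \end{enumerate}
    It is a \emph{lattice Hopf congruence} if, for each~$n$, it is also a
    lattice congruence of $(\Perm_n, \leqR)$.
\end{Definition}

These are the conditions of Hivert and Nzeutchap used
in~\cite[Theorem~6.1]{Gir12}, written for words without repetition. Lattice
Hopf congruences are the $\mathcal{H}$-families of~\cite{Rea05}, and their
classes are intervals of the permutohedron.
\medskip

In what follows, a \emph{class} is a class of permutations,
and~$\widehat\sigma$ is the class of~$\sigma$. The sums
$\PP_C := \sum_{\sigma \in C} \F_\sigma$ over the classes~$C$ form a basis of
a Hopf subalgebra~$\HH$ of~$\FQSym$. Its dual is the quotient
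of~$\FQSym^\star$ given by $\F^\star_\sigma \mapsto \PP^\star_{\widehat\sigma}$.
We say that~$\equiv$ \emph{preserves the last (resp. first) letter} if
equivalent words always have the same last (resp. first) letter.
\medskip

For example, each of the following lattice Hopf congruences is generated by
relations $x\,ad\,y \equiv x\,da\,y$. Call \emph{witness} a letter whose value
lies between~$a$ and~$d$.
\begin{itemize}
    \item The \emph{sylvester congruence} asks for a witness in~$y$, and
    gives~$\PBT$.
    \item The \emph{Baxter congruence} asks for a witness in~$x$ and another
    in~$y$, and gives~$\Baxter$.
    \item The \emph{$k$-recoil congruence} asks for $k - 1$ witnesses
    in~$xy$, and gives~$\DSym{k}$. One has $\DSym{2} = \Sym$.
\end{itemize}
If $12 \equiv 21$, then each~$\Perm_n$ is a single class and~$\HH$ is the
polynomial algebra~$\Z[\F_1]$. Over a field, it is self-dual exactly in
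characteristic zero. We call the other Hopf congruences \emph{proper}.

\section{Acyclic congruences} \label{sec:Acyclic}

\subsection{Definition and first properties}

\begin{Definition}
    A Hopf congruence is \emph{acyclic} if there is a strict partial
    order~$\lhd$ on its classes such that $\sigma \ltL \nu$ implies
    $\widehat\sigma \lhd \widehat\nu$.
\end{Definition}

Equivalently, one cannot return to a permutation by a sequence of
equivalences and left covers that uses at least one cover. For example, the
$2$-recoil congruence is not acyclic, since
\begin{equation}
    132 \ltL 231 \equiv 213 \ltL 312 \equiv 132.
\end{equation}

\begin{Proposition} \label{prop:LastLetter}
    A Hopf congruence that preserves the last letter or the first letter is
    acyclic.
\end{Proposition}
\begin{proof}
    The mirror image reverses~$\leqL$ and transforms Hopf congruences into
    Hopf congruences. So we may assume that~$\equiv$ preserves the last
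    letter. For a word~$u$ with last letter~$b$, let~$u_<$ and~$u_>$ be the
    subwords of the letters smaller and greater than~$b$. Define a
    sequence~$\lambda(u)$ of~$|u|$ integers by the concatenation
    \begin{equation}
        \lambda(u) := (|u_>|) \; \lambda(u_<) \; \lambda(u_>),
    \end{equation}
    the empty word giving the empty sequence. It depends only on~$\Std(u)$.
    By~\ref{H2} and induction, $u \equiv v$ implies $\lambda(u) = \lambda(v)$.

    Let~$u$ and~$v$ be words of length~$n$ with $\Inv(u) \subsetneq \Inv(v)$.
    We show by induction on~$n$ that~$\lambda(u)$ is lexicographically
    smaller than~$\lambda(v)$. The set $U := \{i : u_i > u_n\}$ is contained
    in $V := \{i : v_i > v_n\}$. If $U \ne V$, the first entries decide. If
    $U = V$, a pair of positions has the same status in~$u$ and in~$v$,
    unless both positions lie in~$U$ or both lie outside $U \cup \{n\}$.
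    Therefore $\Inv(u_<) \subseteq \Inv(v_<)$ and
    $\Inv(u_>) \subseteq \Inv(v_>)$, with at least one strict inclusion, and
    the induction hypothesis applies.

    Comparing classes by their values of~$\lambda$ thus gives a suitable
    order~$\lhd$.
\end{proof}

The sequence~$\lambda(u)$ encodes the shape of the binary search tree of~$u$
used in~\cite{HNT05}. Hence a Hopf congruence preserves the last letter
exactly when~$\HH$ contains~$\PBT$.

\subsection{Cofreeness}
By~\ref{H1} and~\ref{H3}, the rule
$\widehat\sigma \Over \widehat\nu := \widehat{\sigma \Over \nu}$ makes the set
of classes a monoid. A class of positive size is \emph{connected} if it is not
the product of two classes of positive size. The following theorem extends
the result of Poirier and Reutenauer~\cite{PR95} on~$\FQSym$.

\begin{Theorem} \label{thm:Cofree}
    Let~$\equiv$ be an acyclic Hopf congruence. Then~$\HH^\star$ is freely
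    generated over~$\Z$ by the~$\PP^\star_C$ with~$C$ connected, so
    that~$\HH$ is cofree.

    Over a field~$\K$, the Hopf algebra $\K \otimes \HH$ is free and cofree.
    It is self-dual if the characteristic is not~$2$, and its primitive
    elements form a free Lie algebra if the characteristic is zero.
\end{Theorem}
\begin{proof}
    Every class is a product of connected classes, and this factorization is
    unique. Indeed, suppose that $C \Over D = C' \Over D'$, with~$C$ and~$C'$
    connected of sizes $p \leq p'$. Take $\sigma \in C$ and $\nu \in D$.
    By~\ref{H2}, the class~$C'$ contains $\sigma \Over \nu_{|[1, p' - p]}$.
    Hence $p = p'$ and $C = C'$. Restricting to the letters greater than~$p$
    gives $D = D'$.

    Now let $C = C_1 \Over \cdots \Over C_m$ with all~$C_i$ connected, and
    choose $\sigma^{(i)} \in C_i$. By~(\ref{eq:DualProduct}), the product
    $\PP^\star_{C_1} \cdots \PP^\star_{C_m}$ is the sum of
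    the~$\PP^\star_{\widehat\pi}$ over the permutations
    $\pi = u^{(1)} \cdots u^{(m)}$ with $\Std(u^{(i)}) = \sigma^{(i)}$. One
    of these is $\sigma^{(1)} \Over \cdots \Over \sigma^{(m)}$, and the
    others are strictly greater for~$\leqL$. Therefore
    \begin{equation}
        \PP^\star_{C_1} \cdots \PP^\star_{C_m}
        \in \PP^\star_C + \sum_{C \lhd D} \Z \, \PP^\star_D.
    \end{equation}
    By unitriangularity, these products form a basis of~$\HH^\star$.

    Over a field, freeness is given by Lemma~\ref{lem:Free}. The last two
    assertions hold for every free and cofree Hopf
    algebra~\cite[Corollaries~5 and~12]{Foi12}.
\end{proof}

\subsection{An acyclic congruence that preserves neither end}
We now show that Theorem~\ref{thm:Cofree} applies to congruences that
Giraudo's criterion and its mirror image do not reach.
\medskip

Let~$Q$ be the set of integers that are nonzero squares modulo~$31$. The
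number of ways to write a nonzero residue as a difference of two nonzero
squares does not change when the residue is multiplied by a nonzero square, or
by the nonsquare~$-1$. It is therefore constant, and equal to
$15 \cdot 14 / 30 = 7$. Thus, if~$31$ does not divide~$e$, every set~$W$
of~$31$ consecutive integers satisfies
\begin{equation} \label{eq:Paley}
    \#\{j \in W : j \in Q \text{ and } j + e \notin Q\} = 15 - 7 = 8.
\end{equation}
Fix a permutation $\gamma \in \Perm_{62}$ with descent set $Q \cap [1, 61]$.
Let~$\equiv_\gamma$ be the equivalence relation generated by the two types of
\emph{moves}
\begin{equation}
    x \, ad \, z \, y \longleftrightarrow x \, da \, z \, y
    \qquad \text{and} \qquad
    x \, z \, ad \, y \longleftrightarrow x \, z \, da \, y,
\end{equation}
where $\Std(z) = \gamma$ and all the letters of~$z$ lie between~$a$ and~$d$.

\begin{Proposition} \label{prop:Example}
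    The relation~$\equiv_\gamma$ is an acyclic Hopf congruence that preserves
    neither the first letter nor the last letter.
\end{Proposition}
\begin{proof}
    Conditions~\ref{H1} and~\ref{H3} are clear. An interval that contains~$a$
    and~$d$ contains the letters of~$z$, and on any other interval the two
    sides of a move have the same restriction. This gives~\ref{H2}. Taking~$x$
    and~$y$ empty shows that neither end is preserved.

    Suppose that some closed sequence of moves and left covers in~$\Perm_n$
    contains a cover. Say that a move has \emph{site}~$s$ if it exchanges the
    letters in positions~$s$ and~$s + 1$. We claim that two distinct sites of
    moves of the same type in the sequence differ by at least~$31$.

    Otherwise, consider the first move whose site~$s'$ satisfies
    $0 < |s - s'| \leq 30$, for the site~$s$ of an earlier move of the same
    type. Each of these two moves has a factor~$z$ that prescribes, for~$61$
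    consecutive positions, which ones are descents. The two ranges are
    translates by $s' - s$, so they share a set~$W$ of~$31$ consecutive
    positions. By~(\ref{eq:Paley}), eight positions of~$W$ are descents at the
    earlier move and are not descents at the later one. A left cover never
    destroys a descent, and a move of site~$r$ can affect only the descents
    $r - 1$, $r$, and~$r + 1$. Before the later move, distinct sites of a given
    type are at least~$31$ apart, so the moves of that type affect at most
    three positions of~$W$. At most six descents of~$W$ can thus disappear.
    This contradiction proves the claim.

    In particular, three consecutive integers are never all sites. So the
    positions split into blocks of at most three consecutive positions, such
    that every move takes place inside a block. The number of inversions
    between different blocks is unchanged by moves and is not decreased by
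    covers. As the sequence is closed, every cover also takes place inside a
    block. Each block therefore always holds the same set of letters.

    Split $[1, n]$ into the maximal intervals~$I$ of letters held by a same
    block, and consider $\sum_I \# \Inv(\pi_{|I})$. Each cover increases this
    sum by~$1$. A move leaves it unchanged, since it exchanges two letters
    that differ by at least~$63$. So the sequence cannot be closed.
\end{proof}

\section{An explicit self-duality} \label{sec:Pairing}

\subsection{The picture pairing}
Define a bilinear form on~$\FQSym$ by
\begin{equation} \label{eq:Pairing}
    \langle \E^\sigma, \F_\pi \rangle :=
    \begin{cases}
        1 & \text{if $|\sigma| = |\pi|$ and $\Inv(\sigma) \cap \Inv(\pi) = \emptyset$,} \\
        0 & \text{otherwise.}
    \end{cases}
\end{equation}
The \emph{diagram} of~$\sigma$ is the set of points $(i, \sigma_i)$. A
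\emph{picture} from~$\sigma$ to~$\nu$ is a bijection~$f$ between their diagrams
such that, whenever~$p$ is north-west of~$q$, the point~$f(p)$ is south-west
of~$f(q)$, and such that~$f^{-1}$ has the same property.
\medskip

The next proposition identifies~(\ref{eq:Pairing}) with Foissy's pairing on
plane posets~\cite{Foi13a}, a special case of the pairing of Malvenuto and
Reutenauer~\cite{MR11}. We include a direct proof.

\begin{Proposition} \label{prop:Pictures}
    The number of pictures from~$\sigma$ to~$\nu$ is
    $\langle \E^\sigma, \E^\nu \rangle$. The form~(\ref{eq:Pairing}) is a
    symmetric Hopf pairing on~$\FQSym$.
\end{Proposition}
\begin{proof}
    Encode a bijection~$f$ between the diagrams by the permutation~$\pi$ such
    that~$\pi_i$ is the height of $f(i, \sigma_i)$. The conditions
    $\Inv(\sigma) \cap \Inv(\pi) = \emptyset$ and $\nu \leqR \pi$ read,
    respectively,
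    \begin{enumerate}[label = (\alph*)]
        \item if~$p$ is north-west of~$q$, then~$f(p)$ is lower than~$f(q)$;
        \item if~$f(p)$ is north-west of~$f(q)$, then~$p$ is to the left
        of~$q$.
    \end{enumerate}
    Pictures satisfy both. Conversely, assume~(a) and~(b). If~$p$ is
    north-west of~$q$, then~$f(p)$ is lower than~$f(q)$, and~(b) forbids it
    to be south-east of~$f(q)$. If~$f(p)$ is north-west of~$f(q)$, then~$p$
    is to the left of~$q$, and~(a) forbids it to be north-west of~$q$. So~$f$
    is a picture. This proves the first assertion, and the symmetry follows
    by inverting pictures.

    Write $\pi = uv$ with $|u| = |\sigma|$. Then~$\pi$ shares no inversion
    with $\sigma \Over \nu$ if and only if~$u$ shares none with~$\sigma$
    and~$v$ shares none with~$\nu$. By~(\ref{eq:DualProduct}), this gives
    $\langle xy, z \rangle = \langle x \otimes y, \Delta(z) \rangle$. By
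    symmetry, $\langle x, yz \rangle = \langle \Delta(x), y \otimes z \rangle$.
\end{proof}

For example, in degree~$3$ and with the permutations in lexicographic order,
\begin{equation}
    \big(\langle \E^\sigma, \E^\nu \rangle\big)_{\sigma, \nu} =
    \begin{pmatrix}
        6 & 3 & 3 & 2 & 2 & 1 \\
        3 & 1 & 1 & 0 & 1 & 0 \\
        3 & 1 & 1 & 1 & 0 & 0 \\
        2 & 0 & 1 & 0 & 0 & 0 \\
        2 & 1 & 0 & 0 & 0 & 0 \\
        1 & 0 & 0 & 0 & 0 & 0
    \end{pmatrix}.
\end{equation}

\subsection{Restriction to a lattice congruence}
Let~$\equiv$ be a lattice Hopf congruence. For a class~$C$, set
$\E_C := \E^{\min C}$, the minimum being taken for~$\leqR$. The map
$\pi \mapsto \min \widehat\pi$ is order-preserving, so that
\begin{equation}
    \E_C = \sum_{\min C \leqR \min D} \PP_D.
\end{equation}
Hence the~$\E_C$ form a basis of~$\HH$.

\begin{Theorem} \label{thm:Perfect}
    If~$\equiv$ is an acyclic lattice Hopf congruence, then the picture
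    pairing restricts to a perfect Hopf pairing on $\HH \times \kappa(\HH)$.
    In particular, if~$\equiv$ is also stable under complementation, it
    restricts to a perfect symmetric Hopf pairing on~$\HH$.
\end{Theorem}
\begin{proof}
    Since~$\HH$ and~$\kappa(\HH)$ are Hopf subalgebras, the restriction is a
    Hopf pairing. A permutation~$\sigma$ shares no inversion with~$\bar\pi$
    if and only if $\sigma \leqL \pi$. Therefore
    \begin{equation} \label{eq:Triangular}
        \langle \E_C, \kappa(\PP_D) \rangle =
        \#\{\pi \in D : \min C \leqL \pi\}.
    \end{equation}
    If $\min C \ltL \pi$, then $C \lhd \widehat\pi$. So~(\ref{eq:Triangular})
    equals~$1$ for $D = C$, and vanishes for $D \ne C$ unless $C \lhd D$. In
    each degree, the matrix of the pairing is thus unitriangular.
\end{proof}

\subsection{\texorpdfstring{The Hopf algebra $\Baxter$}{The Hopf algebra Baxter}}
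We use the notations of~\cite{Gir12}. The Baxter classes are the fibers of a
map~$\mathsf{P}$ from permutations onto pairs of twin binary trees. The
minimum~$\sigma_J$ of the class encoded by~$J$ is a twisted Baxter permutation,
and $\E_J = \E^{\sigma_J}$.

\begin{Theorem} \label{thm:Baxter}
    The linear map $\Phi : \Baxter \to \Baxter^\star$ defined by
    \begin{equation}
        \Phi(\E_J) :=
        \sum_{\substack{|\pi| = |\sigma_J| \\ \Inv(\pi) \cap \Inv(\sigma_J) = \emptyset}}
        \PP^\star_{\mathsf{P}(\pi)}
    \end{equation}
    is an isomorphism of Hopf algebras over~$\Z$, hence over every
    commutative ring. The associated pairing is symmetric, and its value on
    $(\E_J, \E_{J'})$ is the number of pictures from~$\sigma_J$
    to~$\sigma_{J'}$. Moreover, $\Baxter^\star$ is freely generated by
    the~$\PP^\star_J$ with~$J$ connected.
\end{Theorem}
\begin{proof}
    The defining relations of the Baxter congruence are stable under
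    complementation and do not move the last letter. The congruence is thus
    acyclic by Proposition~\ref{prop:LastLetter}. Since
    $\Phi(x) = \langle x, \cdot \rangle$, the assertions follow from
    Theorem~\ref{thm:Perfect}, Proposition~\ref{prop:Pictures}, and
    Theorem~\ref{thm:Cofree}.
\end{proof}

For example, let us index each class by its minimum. In size~$4$, the only
classes with more than one element are $\{2143, 2413\}$ and $\{3142, 3412\}$,
and
\begin{align}
    \Phi(\E_{3142}) & = \PP^\star_{1234} + \PP^\star_{1324} + \PP^\star_{1423}
        + \PP^\star_{2314} + \PP^\star_{2143}, \\
    \Phi(\E_{2143}) & = \Phi(\E_{3142}) + \PP^\star_{3142}.
\end{align}
The element $\PP_{2143} - \PP_{3142}$ is the one that Giraudo found in the
kernel of the map induced by the inversion of
permutations~\cite[Section~6.3.6]{Gir12}. Its pairing with~$\E_{3142}$ is~$1$.

\subsection{Congruences that are not stable under complementation}
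For these congruences, we need a Hopf isomorphism from~$\HH$
to~$\kappa(\HH)$. We obtain it from the bidendriform structure
of~$\FQSym^+$~\cite{Foi07}.
\medskip

The product $\F_\sigma \F_\nu$ splits as
$\F_\sigma \prec \F_\nu + \F_\sigma \succ \F_\nu$, according to whether the
last letter comes from~$\sigma$ or from~$\nu$. The reduced coproduct splits as
$\Delta_\prec + \Delta_\succ$, according to whether the greatest letter goes
to the left or to the right. An element is \emph{totally primitive} if both
half-coproducts vanish on it. Writing $\RDelta(x) = x' \otimes x''$, one has
\begin{align}
    \RDelta(x \prec y) & = x'y' \otimes (x'' \prec y'') + x' \otimes (x'' \prec y)
        + y' \otimes (x \prec y'') + x'y \otimes x'' + y \otimes x,
        \label{eq:Dend1} \\
    \RDelta(x \succ y) & = x'y' \otimes (x'' \succ y'') + x' \otimes (x'' \succ y)
        + y' \otimes (x \succ y'') + xy' \otimes y'' + x \otimes y.
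        \label{eq:Dend2}
\end{align}
We use two known facts.
\begin{enumerate}[label = (F\arabic*)]
    \item \label{F1} Over any field, a graded connected bidendriform
    bialgebra is the free dendriform algebra on its totally primitive
    elements. Their Hilbert series is $(R - 1)/R^2$, where~$R$ is the Hilbert
    series of the associated unital algebra~\cite{Foi07}.
    \item \label{F2} If a Hopf congruence preserves the last letter, then
    $\Q \otimes \HH^+$ is a bidendriform sub-bialgebra of
    $\Q \otimes \FQSym^+$~\cite[Section~6.3.6]{Gir12}.
\end{enumerate}

\begin{Lemma} \label{lem:Omega}
    There is a unique linear map $\omega : \FQSym \to \FQSym$ that fixes~$1$
    and the totally primitive elements, and satisfies
    \begin{equation} \label{eq:Omega}
        \omega(x \prec y) = \omega(y) \succ \omega(x)
        \qquad \text{and} \qquad
        \omega(x \succ y) = \omega(y) \prec \omega(x).
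    \end{equation}
    It is an involution that reverses the product and preserves the
    coproduct. Moreover, $\omega(\HH) = \HH$ for every Hopf congruence that
    preserves the last letter.
\end{Lemma}
\begin{proof}
    The operations $(x, y) \mapsto y \succ x$ and $(x, y) \mapsto y \prec x$
    again form a dendriform structure. So, by~\ref{F1}, the map~$\omega$
    exists and is unique over~$\Q$. It is an involution, and it reverses the
    product. If $\RDelta \omega$ and $(\omega \otimes \omega) \RDelta$ agree
    on~$x$ and~$y$, then $\omega \otimes \omega$ sends the right-hand side
    of~(\ref{eq:Dend1}) for $(x, y)$ to that of~(\ref{eq:Dend2}) for
    $(\omega(y), \omega(x))$, and likewise with the two formulas exchanged.
    By induction on the degree, $\omega$ preserves the coproduct.

    Let~$V$ be the group of totally primitive elements with integer
    coefficients, and let~$p$ be a prime. Being a kernel, $V$ is a direct
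    summand in each degree. So~$V/pV$ embeds into the space of totally
    primitive elements modulo~$p$. By~\ref{F1}, both spaces have the same
    Hilbert series, so they are equal, and~$V$ generates~$\FQSym^+$
    modulo~$p$ under~$\prec$ and~$\succ$. This holds for every~$p$ and the
    components have finite rank, so~$V$ generates~$\FQSym^+$ over~$\Z$.
    By~(\ref{eq:Omega}), $\omega$ is therefore defined over~$\Z$.

    Finally, by~\ref{F1} and~\ref{F2}, $\Q \otimes \HH^+$ is generated by
    totally primitive elements, so it is stable under~$\omega$. We conclude
    by noting that $\HH = (\Q \otimes \HH) \cap \FQSym$.
\end{proof}

\begin{Theorem} \label{thm:SelfDual}
    For every lattice Hopf congruence that preserves the last letter, the form
    \begin{equation}
        (x, y) \longmapsto \langle x, \kappa \omega(y) \rangle
    \end{equation}
    is a perfect Hopf pairing on~$\HH$ over~$\Z$. For a lattice Hopf
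    congruence that preserves the first letter, the same holds with
    $\varrho \omega \varrho$ in place of~$\omega$.
\end{Theorem}
\begin{proof}
    The maps~$\kappa$, $\omega$, and $\varrho \omega \varrho$ all reverse the
    product and preserve the coproduct. By Lemma~\ref{lem:Omega}, $\omega$
    stabilizes~$\HH$ in the first case, and $\varrho \omega \varrho$ does in
    the second. Composing with~$\kappa$ gives a Hopf isomorphism from~$\HH$
    onto~$\kappa(\HH)$. Proposition~\ref{prop:LastLetter} and
    Theorem~\ref{thm:Perfect} then apply.
\end{proof}

\section{The self-dual lattice congruences} \label{sec:Classification}

\subsection{Contracted arcs}
Following~\cite{Rea15}, the \emph{arc} of a right cover from $x\,ad\,y$ to
$x\,da\,y$ is the triple $(a, d, X)$, where~$X$ is the set of letters of~$x$
that lie between~$a$ and~$d$. We also call it the arc of the descent~$da$.
Its \emph{length} is $d - a$. The next lemma is a standard fact of Reading's
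theory.

\begin{Lemma} \label{lem:Arc}
    For a lattice Hopf congruence, whether the two permutations of a right
    cover are equivalent depends only on the arc of the cover, up to
    translation.
\end{Lemma}
\begin{proof}
    Let $\sigma = x\,ad\,y$ and $\nu = x\,da\,y$ be in~$\Perm_n$. Let~$u$
    and~$v$ be the increasing words formed by the letters of~$x$ and of~$y$
    that lie between~$a$ and~$d$, and set
    \begin{equation}
        \alpha := 1 \cdots (a - 1) \; u\,ad\,v \; (d + 1) \cdots n,
        \qquad
        \beta := 1 \cdots (a - 1) \; u\,da\,v \; (d + 1) \cdots n.
    \end{equation}
    Comparing the pairs of letters that appear in decreasing order gives
    $\alpha \leqR \sigma$, $\beta \leqR \nu$, and $\beta \not\leqR \sigma$.
    Since~$\beta$ covers~$\alpha$ and~$\nu$ covers~$\sigma$, we get
    $\beta \vee \sigma = \nu$ and $\beta \wedge \sigma = \alpha$. Hence
    $\sigma \equiv \nu$ if and only if $\alpha \equiv \beta$. By~\ref{H2}
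    and~\ref{H3}, this is equivalent to $u\,ad\,v \equiv u\,da\,v$, a
    condition that is invariant under translation by~\ref{H1}.
\end{proof}

We say that an arc is \emph{contracted} if its covers join equivalent
permutations. Note that $\HH \subseteq \DSym{k}$ if and only if all arcs of
length at least~$k$ are contracted.

\begin{Proposition} \label{prop:Bounded}
    If a lattice Hopf congruence preserves neither the first letter nor the
    last letter, then $\HH \subseteq \DSym{k}$ for some~$k$.
\end{Proposition}
\begin{proof}
    Classes are intervals, so they are connected by right covers. Some cover
    inside a class must therefore exchange the last two letters. Restricting
    to the interval bounded by these letters and standardizing, we obtain a
    relation $u\,1m \equiv u\,m1$ in some~$\Perm_m$.

    Let $(a, d, X)$ be an arc with $\# X \geq m - 2$. Form a word~$z$ with
    $m - 2$ letters of~$X$ such that $\Std(z) = \Std(u)$. Then
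    $z\,ad \equiv z\,da$ by~\ref{H1}. Some cover from $x\,z\,ad\,y$ to
    $x\,z\,da\,y$ has arc $(a, d, X)$, so this arc is contracted
    by~\ref{H3} and Lemma~\ref{lem:Arc}.

    Symmetrically, there is an integer~$m'$ such that $(a, d, X)$ is
    contracted as soon as $m' - 2$ integers between~$a$ and~$d$ lie
    outside~$X$. Every arc of length at least $m + m'$ falls into one of the
    two cases.
\end{proof}

\subsection{Rational Hilbert series}
Reading defines a \emph{compatibility} relation on arcs, and proves that
taking the arcs of the descents is a bijection from~$\Perm_n$ onto the sets of
pairwise compatible arcs with endpoints in
$[1, n]$~\cite[Theorem~3.1 and Proposition~3.2]{Rea15}. We only need three
features of this relation. It is invariant under translation and independent
of~$n$. Two distinct arcs with the same lower endpoint are never compatible.
Two arcs that span disjoint intervals are always compatible.

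\begin{Proposition} \label{prop:Rational}
    If~$\equiv$ is a lattice Hopf congruence and $\HH \subseteq \DSym{k}$,
    then the Hilbert series of~$\HH$ is rational.
\end{Proposition}
\begin{proof}
    A permutation is the minimum of its class if and only if none of its
    descents has a contracted arc. So the classes of size~$n$ are in
    bijection with the sets of pairwise compatible uncontracted arcs with
    endpoints in $[1, n]$. Such arcs have length less than~$k$, so there are
    finitely many of them up to translation.

    Encode a set of arcs by the sequence $c_1 \dots c_n$, where~$c_i$ is the
    translation class of the arc with lower endpoint~$i$, or a blank if there
    is none. The alphabet is finite. Compatibility amounts to forbidding some
    factors of length at most~$k$. Requiring the arcs to end in $[1, n]$
    amounts to forbidding some suffixes of length less than~$k$. The valid
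    sequences thus form a regular language, whose generating series is
    rational.
\end{proof}

\subsection{The growth of primitive elements}
In characteristic zero, Foissy~\cite{Foi12} constrains the Hilbert series of a
free and cofree Hopf algebra by counting the generators of its Lie algebra of
primitive elements. We use the same idea, with inequalities that hold in every
characteristic.

\begin{Proposition} \label{prop:Growth}
    Let~$\K$ be a field and let~$H$ be a graded Hopf subalgebra of
    $\K \otimes \FQSym$ that contains~$\F_1$, $\F_{12}$, and~$\F_{21}$. Then
    the Hilbert series $P(t) = \sum_n p_n t^n$ of the primitive elements
    of~$H$ is not rational.
\end{Proposition}
\begin{proof}
    The primitive elements generate a Hopf subalgebra~$A$, which is free by
    Lemma~\ref{lem:Free}. Its Hilbert series is thus $A(t) = 1/(1 - S(t))$,
    where $S(t) = t + \cdots$ has nonnegative integer coefficients.

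    Fix a homogeneous basis $g_1, g_2, \dots$ of the primitive elements. The
    products $g_{i_1} \cdots g_{i_m}$ with $i_1 \leq \cdots \leq i_m$
    span~$A$. Those with $i_1 < \cdots < i_m$ are linearly independent.
    Indeed, the iterated reduced coproduct with~$m$ tensor factors kills the
    shorter products, and sends $g_{i_1} \cdots g_{i_m}$ to the sum of all
    the reorderings of $g_{i_1} \otimes \cdots \otimes g_{i_m}$. Hence,
    coefficientwise,
    \begin{equation}
        \prod_{n \geq 1} (1 + t^n)^{p_n} \leq A(t) \leq
        \prod_{n \geq 1} (1 - t^n)^{-p_n}.
    \end{equation}

    Suppose that~$P$ is rational, and let~$\rho > 0$ be the minimum of~$1$
    and its radius of convergence. For $0 < t < \rho$, the inequalities
    $\log(1 + t^n) \geq t^n/2$ and $-\log(1 - t^n) \leq t^n/(1 - t)$ give
    \begin{equation} \label{eq:Bounds}
        \frac{P(t)}{2} \leq \log A(t) \leq \frac{P(t)}{1 - t} < \infty.
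    \end{equation}
    In particular, $S < 1$ on $(0, \rho)$. We distinguish two cases.
    \smallskip

    \noindent {\bf Case 1.} Assume that~$P$ is a polynomial. The
    characteristic is then zero, since in characteristic~$p$ all
    the~$\F_1^{p^j}$ are nonzero and primitive. As $\rho = 1$, we have
    $S(1) \leq 1$, so that $S(t) = t$ and $A = \K[\F_1]$. But
    $\F_{12} - \F_{21}$ is primitive and is not a multiple of
    $\F_1^2 = \F_{12} + \F_{21}$, a contradiction.
    \smallskip

    \noindent {\bf Case 2.} Assume that~$P$ is not a polynomial. Its
    coefficients are nonnegative integers, so its radius of convergence
    is~$\rho$, and~$\rho$ is a pole by Pringsheim's theorem. On the other
    hand, for $0 < t < t' < \rho$,
    \begin{equation}
        1 - S(t) > S(t') - S(t) \geq t' - t.
    \end{equation}
    Hence $A(t) \leq 1/(\rho - t)$, and~(\ref{eq:Bounds}) gives
    $P(t) \leq -2 \log(\rho - t)$. This is impossible near a pole.
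\end{proof}

\subsection{The classification}

\begin{Theorem} \label{thm:Classification}
    Let~$\equiv$ be a proper lattice Hopf congruence and let~$\K$ be a nonzero
    commutative ring. The following assertions are equivalent:
    \begin{enumerate}[label = \textup{(\roman*)}]
        \item \label{C1} $\K \otimes \HH$ is self-dual;
        \item \label{C2} $\K \otimes \HH$ is cofree;
        \item \label{C3} $\equiv$ preserves the last letter or the first
        letter;
        \item \label{C4} $\equiv$ is acyclic;
        \item \label{C5} $\HH$ is contained in no~$\DSym{k}$;
        \item \label{C6} the Hilbert series of~$\HH$ is not rational.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    Assertion~\ref{C3} implies~\ref{C1} by Theorem~\ref{thm:SelfDual}. It
    implies~\ref{C4} by Proposition~\ref{prop:LastLetter}, and~\ref{C4}
    implies~\ref{C2} by Theorem~\ref{thm:Cofree}.

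    Assume~\ref{C1} or~\ref{C2}. Passing to the quotient by a maximal ideal,
    we may suppose that~$\K$ is a field. By Lemma~\ref{lem:Free},
    $\K \otimes \HH$ is free, so it is cofree in both cases. Its Hilbert
    series is then $1/(1 - P(t))$, where~$P$ counts its primitive elements.
    Since~$\equiv$ is proper, Proposition~\ref{prop:Growth} applies and
    gives~\ref{C6}.

    Finally, \ref{C6} implies~\ref{C5} by Proposition~\ref{prop:Rational},
    and~\ref{C5} implies~\ref{C3} by Proposition~\ref{prop:Bounded}.
\end{proof}

The lattice hypothesis cannot be removed. By Theorem~\ref{thm:Cofree} and
Proposition~\ref{prop:Example}, the congruence~$\equiv_\gamma$
satisfies~\ref{C1} and~\ref{C2} over~$\Q$, but not~\ref{C3}.

\subsection{\texorpdfstring{Connections with other Hopf subalgebras of $\FQSym$}
                           {Connections with other Hopf subalgebras of FQSym}}
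The $k$-twist congruence of Pilaud~\cite{Pil18} is generated by the relations
$x\,ad\,y \equiv x\,da\,y$ with at least~$k$ witnesses in~$y$. The congruence
of generic rectangulations~\cite{Mee19,Rea15} contracts the arcs with at least
two inflections. Both are lattice Hopf congruences that preserve the last
letter and are stable under complementation. By Theorem~\ref{thm:Perfect},
the formula of Theorem~\ref{thm:Baxter}, with~$\sigma_J$ the minimum of the
class, is a self-duality over~$\Z$ for their Hopf algebras as well.
\medskip

In the other direction, the algebras~$\DSym{k}$ with $k \geq 2$ are neither
cofree nor self-dual, over any nonzero commutative ring. The same holds for
Law's Hopf algebra of sashes~\cite{Law14}, whose dimensions are the Pell
numbers.

\end{document}
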